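# Stable Drifting Pattern Domains near Onset in a Reaction-Diffusion System with Nonlocal Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drifting pattern domains (DPDs) are patches of traveling waves that move through a stationary Turing pattern. They have been seen in simulations of a FitzHugh–Nagumo model with nonlocal inhibition, well above a Turing-wave bifurcation (TWB). We prove that this model has defect-free DPDs of every sufficiently large width, on an open set of parameters with slow inhibitor diffusion. On long rings they are asymptotically stable. Their speed, wavenumber jump and width are obtained in closed form at leading order. The region of stable DPDs comes arbitrarily close to the curve of TWBs.

## – Introduction –

A medium that supports both stationary and traveling periodic patterns can divide into domains of the two. If no maximum is created or destroyed at an interface, its speed is locked to the wavenumbers and the frequency on its two sides. Nicola, Or-Guil, Wolf and Bär [1] found numerically that two such interfaces can form a DPD of constant width. They saw DPDs only well above the TWB, and noted that the amplitude equations of the TWB cannot describe locking.

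Similar domains are known from parity-breaking instabilities of cellular patterns, where they were described by truncated equations for an asymmetry amplitude and a phase [2]. That the coupling to the wavenumber can localize the drift at a supercritical bifurcation is due to Refs. [3]. Stabilization of domains by a conserved total phase is reviewed in Ref. [4]. We use both ideas.

On the rigorous side, interfaces between wave trains were classified in Ref. [5], and weak sinks were constructed in Ref. [6]. Hilder and Kuehn [7] obtained interfaces between Turing and wave patterns in coupled Swift–Hohenberg equations, on long but finite time intervals. We know of no earlier proof that DPDs exist, or are stable, in a reaction-diffusion system.

Here we give both proofs for the model of Ref. [1]. We follow the TWB to small inhibitor diffusion, where it ends in a degenerate Takens–Bogdanov point. (See Ref. [8] for such points as organizing centers of spatially periodic states.) There, locked solutions reduce exactly to a planar differential equation whose leading part has an explicit heteroclinic cycle.

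## – Model equations and linear stability –

With the cubic kinetics used in Ref. [1], the model is

$$
\begin{aligned}
\partial_tu&=au-\alpha u^3-bv+\partial_x^2u-\mu\int_{-\infty}^{\infty} e^{-\sigma|x-x'|}u(x',t)\,dx',\\
\partial_tv&=cu-dv+\delta\,\partial_x^2v .
\end{aligned}\tag{1}
$$

Fix $\alpha,c,d,\mu,\sigma>0$ with $2\mu>\sigma^3$, and put

$$
k_0^2=\sqrt{2\mu\sigma}-\sigma^2,\qquad g(K)=\frac{(K^2-k_0^2)^2}{K^2+\sigma^2},\qquad D=\tfrac12g''(k_0),
$$

$$
r=a-d-2k_0^2-\sigma^2,\qquad \rho=bc-d^2 .
$$

For solutions bounded for all times, eliminating $v$ gives $P(\partial_t,-i\partial_x)u+\alpha u^3=0$, where

$$
P(\lambda,K)=\lambda-d-r+g(K)+\frac{d^2+\rho}{\lambda+d+\delta K^2}.\tag{2}
$$

At $\delta=0$ this is $(\lambda^2+\rho)/(\lambda+d)+g(K)-r$.

The wave threshold is $r=\min_K(g+\delta K^2)$. The Turing threshold is $d^2+\rho=\max_K(d+r-g)(d+\delta K^2)$. They coincide on a curve of TWBs, along which

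$$
r=\delta k_0^2+O(\delta^2),\qquad \rho=2d\delta k_0^2+O(\delta^2).\tag{3}
$$

For $c=d=\sigma=1$ and $\mu=2$, the TWB of Ref. [1] is the point $\delta=1$, $b=4$, $a=4\sqrt2-1$ of this curve.

Call a solution *locked* if

$$
u=U(\theta,\xi),\qquad\theta=kx,\qquad\xi=x-Vt,
$$

with $U$ $2\pi$-periodic in $\theta$. A Turing pattern with $k_T=k$ is independent of $\xi$. A function of $\theta+p\xi$ is a wave with $k_W=k+p$ and frequency $\omega=Vp$. An interface between them therefore obeys the locking law $|V|=|\omega/(k_T-k_W)|$ of Ref. [1].

A *mode* is a solution $e^{\lambda t}\tilde U(\theta,\xi)$ of the linearized equation. The exponent is defined modulo $ikV$, so we take $V>0$ and $|\mathrm{Im}\,\lambda|\le kV/2$. *Spectrally stable* means that no mode with $\mathrm{Re}\,\lambda\ge0$ and $\lambda\ne0$ has bounded $\tilde U$.

**Theorem.** *Fix a compact interval $I\subset(0,\frac14)$ with $\frac29$ in its interior. For every small $r>0$ there is $\delta_0>0$, locally uniform in $r$, such that the following holds whenever*

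$$
0<\delta<\delta_0,\qquad \rho=2d\delta q,\qquad |q-k_0^2|\le r .\tag{4}
$$

*There are numbers $s=\sqrt{dD}\,(1+O(r))$, $\Delta=(4k_0/D)(1+O(r))\,\delta$ and $k_\delta$, defined below, with these properties.*

*(i) For every $h\in I$, the Turing pattern with $k_T=k_\delta+h\Delta$ is joined to traveling waves by two locked interfaces, one in each order. The interfaces and their asymptotic patterns are spectrally stable. The two speeds agree at exactly one $h=\frac29+O(\delta)$, and there*

$$
V=s+O(\delta),\qquad k_T-k_W=\tfrac23\Delta+O(\delta^2).\tag{5}
$$

*(ii) For all widths $L_T,L_W\in[C/\delta,\infty]$ there is a locked solution in which Turing domains of width $L_T$ alternate with wave domains of width $L_W$. This includes a single wave patch in a Turing background, and the reverse. In (i) and (ii), no extremum of $u$ is ever created or destroyed.*

*(iii) Let $k_T,k_W$ be as in (5), and let $0<\vartheta<\frac12$. For every sufficiently long ring, of length $L$, and every integer $N$ with*

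$$
\vartheta\le\frac{k_T-2\pi N/L}{k_T-k_W}\le1-\vartheta,
$$

*the ring carries a DPD with $N$ maxima and one wave domain, of width*

$$
L_W=\frac{k_TL-2\pi N}{k_T-k_W}+O(1/\delta).\tag{6}
$$

*Every solution starting close to this DPD in $H^1$ converges exponentially to one of its space-time translates.*

The constant $C$ and the error terms in $\delta$ may depend on $r$.

## – Weakly nonlinear analysis –

*Turing patterns.* At $\delta=\rho=0$ and $k=k_0+O(r)$, the usual pitchfork bifurcation gives even stationary solutions

$$
U_k=2A\cos\theta+O(A^3),\qquad 3\alpha A^2=r+O(r^2).
$$

They persist for small $\delta$ and $\rho$. In terms of their Fourier coefficients $u_n$ at $\delta=\rho=0$, define

$$
Q(k)=k^2\,\frac{\sum n^4|u_n|^2}{\sum n^2|u_n|^2}.
$$

Then $Q=k^2+O(r^2)$ and $Q'=2k+O(r)$. So $Q(k_*)=q$ defines $k_*=k_0+O(r)$.

The self-adjoint operator $\mathcal H=g(-i\partial_x)-r+3\alpha U_k^2$ is positive at Bloch wavenumbers $C\sqrt r\le|\kappa|\le k/2$, because $g>r$ there. For smaller $\kappa$, eliminate the harmonics $n\ne\pm1$, on which $\mathcal H$ is uniformly positive. In the basis $\cos\theta,\sin\theta$ this leaves

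$$
\begin{pmatrix}2r+D\kappa^2+O(r^2)&O(r\kappa)\\ O(r\kappa)&(D+O(r))\kappa^2\end{pmatrix}.
$$

Here we used reflection symmetry and $\mathcal H\,\partial_\theta U_k=0$. Thus $\mathcal H\ge0$, and zero is attained only by the translation mode. The lowest band is

$$
E(\kappa)=D_*\kappa^2+O(\kappa^4),\qquad D_*=D+O(r).
$$

Set $s=\sqrt{dD_*}$ at $k=k_*$. The *base point* will mean $\delta=\rho=0$, $k=k_*$, $V=s$, with $r>0$ fixed.

At the base point, the growth rates in the rest frame solve $\lambda^2+(\lambda+d)E=0$ with $E\in\mathrm{spec}\,\mathcal H$. They have negative real part unless $E=0$. More generally, at $\delta=0$, modes $e^{\lambda t+\nu\xi}$ with small $\lambda,\nu$ satisfy exactly

$$
\mathcal D:=(\lambda-V\nu)(\lambda-V\nu-\rho/d)+(\lambda-V\nu+d)E(-i\nu)=0,\tag{7}
$$

where $E$ also depends on $k$ and $\rho$. At the base point, $\mathcal D(\lambda=0)=sD_*\nu^3+O(\nu^4)$.

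*Wave trains.* For $u=U(Kx-\omega t)$, the implicit function theorem solves

$$
PU+\alpha U^3=\Sigma(K,\omega)\,U',\qquad \mathrm{Im}\,u_1=0,
$$

for $U$ near $U_{k_*}$ and a scalar $\Sigma$. Wave trains are the zeros of $\Sigma$. Pairing with $U'$ gives $\Sigma=\omega S$, with

$$
S=\frac{1}{\sum n^2|u_n|^2}\sum n^2|u_n|^2\left[\frac{d^2+\rho}{(d+\delta n^2K^2)^2+n^2\omega^2}-1\right].
$$

By reflection, $S$ is even in $\omega$. Hence

$$
d^2S=\rho-2d\delta\,Q(K)-\omega^2Q(K)/K^2+O\big((|\rho|+\delta+\omega^2)^2\big).\tag{8}
$$

Under (4), $S(K,0)/\delta$ has a simple zero $k_\delta=k_*+O(\delta)$. This is the drift threshold; see Ref. [9] for such thresholds in FitzHugh–Nagumo systems.

*Exact reduction.* The limit $\delta\to0$ is singular in the usual spatial dynamics. We therefore construct the center manifold from the symbol $P$, in the spirit of Ref. [10].

**Lemma 1.** *Near the base point, the locked solutions that stay close to the translates of $U_k$ are*

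$$
U=U_k(\theta+\phi(\xi))+O(|p|+|p'|),\qquad p=\phi',\qquad p''=H(p,p'),\tag{9}
$$

*with $p,p'$ small. The error estimate holds in $C^2$, and $H(0,0)=0$. For small $\lambda$, their modes of slow exponential growth in $\xi$ correspond one-to-one to the solutions of*

$$
\psi'''=(H_{p'}+\lambda B_2)\psi''+(H_p+\lambda B_1)\psi'+\lambda B_0\psi .\tag{10}
$$

*The correspondence preserves boundedness and Jordan chains. The functions $H$ and $B_j(p,p',\lambda)$ have any prescribed finite smoothness, also in $k,V,\rho$ and $\delta\ge0$. The $B_j$ are analytic in $\lambda$ and real for real $\lambda$.*

*For each $\lambda_1>0$, solutions close enough to the base point have no bounded mode with $\mathrm{Re}\,\lambda\ge0$ and $|\lambda|\ge\lambda_1$.*

*Proof. Step 1: reduction at $u=0$.* On $e^{in\theta+i\kappa\xi}$ the linear operator acts by

$$
P_n(\kappa)=P(\lambda-iV\kappa,\,nk+\kappa).
$$

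First take $r=\rho=\delta=0$, $k=k_0$, $V=\sqrt{dD}$. For real $\kappa$ and $\mathrm{Re}\,\lambda\ge0$, the only zeros are $\lambda=\kappa=0$, $n=\pm1$. They are triple, since at $\lambda=0$

$$
P_1=\big(g'''(k_0)/6-iDV/d\big)\kappa^3+O(\kappa^4).
$$

On a narrow strip $|\mathrm{Im}\,\kappa|\le\eta_0$ we have $P_n=(nk+\kappa)^2+\lambda-iV\kappa+O(1)$, uniformly in small $\delta\ge0$. So $|P_n|\to\infty$ as $|n|+|\kappa|\to\infty$.

For nearby parameters and $|\lambda|\le\lambda_0$, the symbols $1/P_n$ are therefore uniformly bounded and analytic on the strip, once the principal parts for $n=\pm1$ are removed. Let $\mathcal G$ be the resulting multiplier. Write the principal part for $n=1$ as $e_1^T(i\kappa-\mathsf A)^{-1}\mathsf b$, with a $3\times3$ companion matrix $\mathsf A$. With $\mathcal N=-\alpha U^3$ and first harmonic $\mathcal N_1$, the equation for $U$ becomes

$$
U=Z_1e^{i\theta}+\mathrm{c.c.}+\mathcal G\mathcal N,\qquad Z'=\mathsf AZ+\mathsf b\,\mathcal N_1,\qquad Z\in\mathbb C^3.\tag{11}
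$$

Let $\mathcal X^j_\eta$ have the norm $\sup_\xi e^{-\eta|\xi|}\|U\|_{H^j(S^1\times[\xi,\xi+1])}$. Plancherel's theorem with the weights $e^{\pm\eta_0\xi}$ shows that $\mathcal G$ is bounded on $\mathcal X_\eta^j$ for $0\le\eta<\eta_0$.

In the first equation of (11), multiply $Z_1$ by a cutoff in $|Z|$ of small radius $\epsilon_0$. Solve the second equation for given $Z(0)$. The resulting map of $U$ preserves a ball of radius $O(\epsilon_0)$ in $\mathcal X_0^{j_0}$, with $j_0$ large. Its Lipschitz constant is $O(\epsilon_0^2)$ in each $\mathcal X^j_\eta$, for $2\le j\le j_0$ and $\eta$ in a fixed compact subinterval of $(0,\eta_0)$. So it has a unique fixed point, and every small solution is of this form.

Each parameter derivative of the symbol costs at most a factor $(1+|n|+|\kappa|)^2$, that is, two Sobolev derivatives. Derivatives of the fixed point otherwise cost only an increase of $\eta$. The argument for contractions on a scale of spaces [11] therefore gives any finite smoothness. Translation invariance now turns (11) into an autonomous equation for $Z$, equivariant under $Z\mapsto e^{i\varphi}Z$.

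Linearize the cut-off problem and restore $\lambda$ in the symbols. The same contraction, now linear and analytic in $\lambda$, gives a six-dimensional linear system for the modes. At $\lambda=0$ it is the variational equation. Differentiating in $\lambda$ gives the correspondence of Jordan chains.

For $|\lambda|\ge\lambda_0$ and $\mathrm{Re}\,\lambda\ge0$, all $1/P_n$ are bounded on a strip and $3\alpha U^2=O(r)$. For small $r$ there is then no bounded mode.

*Step 2: reduction at the Turing pattern.* Fix such an $r$. The Turing pattern is a circle of equilibria of the $Z$-equation. Put $\phi=\arg Z_1$ and rotate by $-\phi$.

At the base point, the properties of $\mathcal H$ and Eq. (7) show that the only spatial eigenvalue on the imaginary axis is $\nu=0$. It is triple and has the single eigenvector $\partial_\theta U_k$. Since $d\phi\ne0$ on this eigenvector, $(\phi,\phi',\phi'')$ are coordinates on the center manifold. Equivariance removes $\phi$ from the vector field, which gives (9).

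The same construction for the linear system gives a three-dimensional center bundle, analytic in small $\lambda$. Its coordinates are $\psi=d\phi(\tilde Z)$, $\psi'$ and $\psi''$. At $\lambda=0$ the equation on it is the linearization of (9), which gives the form (10).

Finally, for $\lambda_1\le|\lambda|\le\lambda_0$ and $\mathrm{Re}\,\lambda\ge0$, the six-dimensional system is hyperbolic at the base point, again because $\mathcal H\ge0$. A uniformly small perturbation of it has no bounded solution. ∎

*Coefficients.* The coefficients we need are determined by (7) and (8). At $\delta=p=p'=0$, the characteristic polynomial of (10) has the same small zeros as $\mathcal D$, with multiplicity. So $\mathcal D$ is that polynomial times a factor whose value at the base point, for $\lambda=\nu=0$, is $sD_*$. Comparing coefficients there gives

$$
\partial_VH_{p'}=-\frac2{D_*},\quad \partial_\rho H_p=-\frac1{s^2},\quad B_1=\frac2{D_*}+O(\lambda),\quad B_0=-\frac{\lambda}{sD_*}+O(\lambda^2).\tag{12}
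$$

Wave trains are equilibria of (9), so $H(p,0)/p$ vanishes wherever $S(k+p,Vp)$ does. Since $\partial_\rho S=d^{-2}\neq0$ at the base point,

$$
H(p,0)=-\Gamma\,p\,S(k+p,Vp)\tag{13}
$$

with $\Gamma$ smooth. By (12), $\Gamma=d^2/s^2$ at the base point.

Evaluate $Q$ and $Q'$ at $k_*$, and rescale:

$$
\Delta=\frac{2k_*^2Q'}{D_*Q}\,\delta,\quad \varepsilon=\frac{\sqrt Q}{k_*}\,\Delta,\quad p=-\Delta Y,\quad k=k_\delta+h\Delta,\quad X=\varepsilon\xi .
$$

Replace $V$ by the parameter $w=-H_{p'}(0,0)/\varepsilon$. This is allowed by (12), and bounded $w$ means $V=s+O(\delta)$. Equation (8) becomes

$$
d^2S=-s^2\varepsilon^2(h-Y+Y^2)+O(\delta^3).
$$

With primes now denoting $d/dX$ on functions of $X$, Eq. (9) becomes

$$
Y''+(w+\gamma Y)Y'+F(Y)=O(\delta),\qquad F(Y)=-Y(h-Y+Y^2).\tag{14}
$$

The remainder is $O(\delta)$ together with its derivatives in $Y,Y',h,w$. The constant $\gamma$ is independent of $\delta$, and its value will not matter.

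It remains to find $B_0$ at $\lambda=0$. At each of the three equilibria of (14), Eq. (10) has a root $\nu=-\lambda B_0/H_p+O(\lambda^2)$. To first order in $\lambda$, the equation for this mode is the derivative of the wave-train equation in the direction $(dK,d\omega)=(\nu,V\nu-\lambda)$. Therefore

$$
\Sigma_K\nu+\Sigma_\omega(V\nu-\lambda)=O(\lambda^2).
$$

With (13), this gives $B_0=\Gamma\Sigma_\omega/V$ at the three equilibria. Quadratic interpolation in $p$ through these three points has error $O(\delta^3)$. So, at $\lambda=0$,

$$
B_0=-\frac{\varepsilon^2}{s}\big[R(Y)+\gamma_1Y'\big]+O(\delta^3),\qquad R(Y)=h-Y+3Y^2,\tag{15}
$$

for some constant $\gamma_1$.

Put $\lambda=\varepsilon^2D_*\Lambda/2$, $\hat\varepsilon=\varepsilon D_*/(2s)$, $y=\partial_X\psi$ and $m=\hat\varepsilon\Lambda\psi$. Then (10) reads

$$
(\Lambda\mathcal M-\mathcal L)\,y=\mathcal R\,m,\qquad m'=\hat\varepsilon\Lambda y .\tag{16}
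$$

Here $\mathcal L$ is the exact linearization of (14), so that $\mathcal LY'=0$. For bounded $\Lambda$,

$$
\mathcal M=1+O(\delta)+O(\delta)\partial_X,\qquad \mathcal R=R(Y)+\gamma_1Y'+\Lambda/2+O(\delta).
$$

## – Interface dynamics –

Let $Y_1<Y_2$ be the roots of $h-Y+Y^2$. The Turing pattern $Y=0$ and the wave $Y=Y_2$ are saddles of (14). At $\delta=0$, solutions of $Y'=\zeta Y(Y_2-Y)$ solve (14) exactly when

$$
2\zeta^2-\gamma\zeta-1=0,\qquad w=Y_1/\zeta-\zeta Y_2 .
$$

The roots $\zeta_+>0>\zeta_-$ give an increasing and a decreasing front, at parameters $w_\pm(h)$. The waves move against the drift, so these are the inward and the outward interface of Ref. [1], respectively.

The Melnikov integral for $w$ is $\int\Psi Y'\,dX>0$, where

$$
\Psi=Y'\exp\int(w+\gamma Y)\,dX
$$

is the decaying adjoint null function. So both fronts persist for small $\delta$, on curves that are $C^1$-close to $w_\pm(h)$. Since $\zeta_+\zeta_-=-\frac12$,

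$$
w_+-w_-=(\zeta_+-\zeta_-)(2Y_1-Y_2).\tag{17}
$$

This has a single, simple zero at $h=\frac29$, where $Y_1=\frac13$ and $Y_2=\frac23$, whatever the value of $\gamma$. This proves the existence statements in (i), and Eq. (5).

**Lemma 2.** *For small $\delta$, $h\in I$ and bounded $w$, the two saddle states and the two fronts are spectrally stable. For small $\lambda\neq0$ with $\mathrm{Re}\,\lambda\ge0$, Eq. (10) at either saddle has one fast stable root, one fast unstable root, and one slow root with $\mathrm{Re}\,\nu>0$.*

*Proof.* By Lemma 1 we may assume $|\lambda|\le\lambda_1$. We choose $\lambda_1$ small, then $\Lambda_1$ large, then $\delta$ small.

*Saddles, $|\Lambda|\le\Lambda_1$.* Here $F'<0$, so $\Lambda-\mathcal L$ has one stable and one unstable exponent. The identity $F'+2R=h+3Y^2$ shows that the slow exponent of (16) is

$$
\frac{\hat\varepsilon}{2}\left[\Lambda+(h+3Y^2)\frac{\Lambda}{\Lambda-F'}+\Lambda\,O(\delta)\right].
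$$

The real part of the first two terms in the bracket is at least a positive multiple of $\mathrm{Re}\,\Lambda+|\Lambda|^2$. The error is analytic and real for real $\Lambda$. Its real part is therefore $O(\delta)(\mathrm{Re}\,\Lambda+|\Lambda|^2)$, and the claim follows.

*Saddles, $|\Lambda|\ge\Lambda_1$.* The fast roots are $\pm\sqrt{2\lambda/D_*}$ up to a small relative error. For the slow root, put $\nu=\lambda z$ and $B_0=B_0^0+\lambda\hat B_0$, where $B_0^0$ is the value at $\lambda=0$. Then

$$
B_1z+\hat B_0+(H_{p'}+\lambda B_2)z^2-\lambda z^3=-(H_pz+B_0^0)/\lambda .
$$

The left side has a simple zero $z_*(\lambda)$, analytic and real for real $\lambda$. By (7) it is $O(\delta)$-close to the function

$$
\frac1{2s}-\frac{D_*\lambda}{16s^3}+O(\lambda^2).
$$

Hence $\mathrm{Re}(\lambda z_*)\ge0$. The right side is $O(1/\Lambda_1)$. Using $H_p=-\varepsilon^2F'+O(\delta^3)$ and (15), we get

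$$
\nu=\lambda z_*+\frac{D_*\varepsilon^2}{4s}(h+3Y^2)\big(1+O(\Lambda_1^{-1}+\lambda_1+\delta)\big),
$$

which has positive real part.

*Fronts.* Since the slow root is unstable, a bounded mode must decay at the fast rate as $X\to+\infty$. It therefore has finite norm $\|m\|=\sup e^{\eta X}|m|$, where $\eta$ is a small multiple of $(1+|\Lambda|)^{1/2}$. In this norm,

$$
\|\Lambda(\Lambda\mathcal M-\mathcal L)^{-1}\|\le C .
$$

For $|\Lambda|\ge\Lambda_1$ this follows by perturbing $\Lambda-\partial_X^2$. For $|\Lambda|\le\Lambda_1$, note that $Y'$ has one sign. By Sturm–Liouville theory [12], the only spectrum of $\mathcal L$ in $\mathrm{Re}\,\Lambda\ge0$ is a simple eigenvalue at zero. The corresponding simple pole stays at zero for $\delta>0$, because $\mathcal LY'=0$.

Integrating the second equation of (16) from $+\infty$ now gives

$$
\|m\|\le C\hat\varepsilon\,\eta^{-1}(1+|\Lambda|)\,\|m\|\le C'(\delta+\lambda_1^{1/2})\,\|m\| .
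$$

So $m=0$, and the mode vanishes. ∎

## – DPDs and their phase diagram –

*Existence.* By (17) and the Melnikov integrals, the splitting distances of the two fronts are local coordinates in the $(h,w)$-plane near the heteroclinic cycle. Prescribe the distances $\varepsilon L_T$ and $\varepsilon L_W$ between successive crossings of $Y=\frac13$.

Lin's method [13] gives, for all sufficiently large or infinite distances, a piecewise orbit near the cycle with one jump at each front. The jumps equal the splitting distances, up to errors that are exponentially small in the smaller distance. The same bound holds for parameter derivatives. The implicit function theorem removes both jumps, at values of $(h,w)$ that are exponentially close to the cycle and continuous in the widths.

By (9), $u$ is $O(\delta)$-close in $C^2$ to $U_k(kx+\phi)$, and $k+\phi'>0$. The extrema of $U_k$ are nondegenerate. So those of $u$ are nondegenerate at all times, which proves (ii).

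The solution closes on a ring of length $L=L_T+L_W$, with $N$ maxima, exactly when

$$
kL+\int_0^Lp\,d\xi=2\pi N .
$$

For large $L$ and $L_W/L\in[\vartheta/2,1-\vartheta/2]$, the left side is $k_TL-(k_T-k_W)L_W+O(1)$. The intermediate value theorem gives the DPD of (iii), together with (6).

*Stability.* Fix $\delta$. Modes on the ring correspond to periodic solutions $\psi$ of (10), so $\int y\,dX=0$. Suppose that along a sequence $L\to\infty$ there are modes with $\mathrm{Re}\,\lambda\ge0$ and $\lambda\ne0$. By Lemma 1, $|\lambda|\le\lambda_1$.

If $\lambda$ has a nonzero limit point, normalize $(\psi,\psi',\psi'')$ and center it at its maximum. A subsequence converges to a nonzero bounded mode of a front or a saddle, contradicting Lemma 2. So $\Lambda\to0$.

Split $Y'=J_++J_-$ by smooth cutoffs in the middle of the two domains. Then $\mathcal LJ_+=-\mathcal LJ_-$ is exponentially small in $L$. Write

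$$
y=\ell_+J_++\ell_-J_-+\hat y,\qquad \beta_\pm=\Lambda\ell_\pm,
$$

with $\hat y=0$ at the two front positions. The integrals of $J_\pm$ are opposite and bounded away from zero. So the constraint $\int y=0$ gives $|\ell_+-\ell_-|\le CL\|\hat y\|_\infty$. This is where the conserved number of maxima enters. Equation (16) becomes

$$
\begin{aligned}
(\Lambda\mathcal M-\mathcal L)\hat y+\sum_\pm\beta_\pm\mathcal MJ_\pm-\mathcal Rm&=(\ell_+-\ell_-)\mathcal LJ_+,\\
m'&=\hat\varepsilon\Big(\Lambda\hat y+\sum_\pm\beta_\pm J_\pm\Big).
\end{aligned}\tag{18}
$$

Normalize $\|\hat y\|_{C^1}+\|m\|_\infty+|\beta_+|+|\beta_-|=1$. The right side of the first equation then tends to zero in $L^1$ and $L^\infty$.

Near each front, a subsequence converges to a bounded solution of

$$
-\mathcal L\hat y+\beta\mathcal MY'=\mathcal Rm,\qquad m'=\hat\varepsilon\beta Y',\qquad \hat y(0)=0 .
$$

Pairing with the adjoint null function gives

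$$
\beta=m(-\infty)\left[\gamma_1+\frac{\int\Psi R}{\int\Psi Y'}+O(\delta)\right].
$$

At $h=\frac29$ we have $R\ge\frac29-\frac1{12}>0$, so the quotient has the sign of $Y'$. Hence the limits $m_\pm$ at the two fronts satisfy $m_\pm(+\infty)=\tau_\pm m_\pm(-\infty)$, where

$$
\tau_\pm=1+\hat\varepsilon\big(C_\pm\pm\tfrac23\gamma_1\big)+O(\delta^2)
$$

and $C_\pm>0$ are independent of $\delta$. The unknown constant $\gamma_1$ cancels in the product, and

$$
\tau_+\tau_->1 .\tag{19}
$$

Inside each domain, $(\hat y,\hat y',m)$ solves the constant-coefficient system of the saddle, up to two errors. One decays exponentially with the distance from the fronts, and the other tends to zero in $L^1$. The slow component of this vector is $m+O(\Lambda)$, and its exponent has nonnegative real part by Lemma 2. Its modulus therefore cannot decrease along the domain by more than the integrated errors. In the limit,

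$$
|m_\pm(+\infty)|\le|m_\mp(-\infty)| .
$$

Going once around the ring and using (19), we find that all four limits vanish. Thus $\beta_\pm\to0$, and the same monotonicity gives $m\to0$ uniformly.

Now center $(\hat y,\hat y')$ at its maximum. Any limit is a bounded solution of $\mathcal L\hat y=0$. It lives either on a saddle or on a front, where $\hat y(0)=0$. In both cases it vanishes. This contradicts the normalization.

The same argument handles $\lambda=0$.

- A kernel element solves (18) with $\Lambda=m=\beta_\pm=0$. For large $L$ this forces $\hat y=0$ and $\ell_+=\ell_-$. So $\psi\in\mathrm{span}\{1,Y\}$, which gives the translations in space and time.
- A generalized eigenfunction over a kernel element $\psi_0\neq0$, with $\psi_0'=\beta Y'$, solves (18) with $\Lambda=0$, $\beta_\pm=\beta$ and $m=\hat\varepsilon\psi_0\ne0$. This has just been excluded.

For $\delta>0$, Eqs. (1) on the ring are semilinear parabolic, so the period map in the moving frame is smooth with compact derivative. We have shown that the multiplier $1$ has algebraic multiplicity two, and that all other multipliers lie inside the unit circle. The two-torus of translates is therefore a normally attracting manifold of fixed points. Nearby solutions converge exponentially to a point of it [12]. This completes the proof of the Theorem. ∎

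*Distance from onset.* By (3), the TWB value of $b$ satisfies (4) for small $\delta$. So, for every small $r>0$, there are TWB points above which stable DPDs occur at a distance less than $r$ in $a$. Their amplitude is $O(\sqrt r)$. For $c=d=\sigma=1$ and $\mu=2$, Eq. (5) gives

$$
V\to\sqrt2,\qquad (k_T-k_W)/\delta\to\tfrac43,
$$

as first $\delta\to0$ and then $r\to0$.

This is compatible with a gap above a *fixed* TWB. At the point studied in Ref. [1], the same reduction accounts for one.

**Proposition.** *Fix $1<C_0<2$. Near the TWB of Ref. [1], take a small Turing pattern and a small wave train whose squared amplitudes have a ratio in $[1/C_0,C_0]$. (At leading order, bistability means a ratio between $\frac12$ and $2$.) Then no uniformly small locked interface joins them. Nor is there a uniformly small locked patch of one in a background of the other.*

*Proof.* At this TWB, $(k_T^c)^2=2^{3/2}-1$, $(k_W^c)^2=2^{1/2}-1$ and $\omega_0=\sqrt2$. The locking speed is $V\approx2.00$. The group velocities are $c_T=0$ and $c_W=2k_W^c\approx1.29$.

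Since $2k_W^c/k_T^c$ is not an integer, only the symbols $P_{\pm1}$ have real zeros, and each has two simple ones. Step 1 of Lemma 1 gives a flow on $\mathbb C^2$. The two spatial frequencies differ, so its cubic normal form is

$$
(c_j-V)\,\partial_\xi|Z_j|=g_j|Z_j|\big(I_j-|Z_j|^2-2|Z_{j'}|^2\big),\qquad\{j,j'\}=\{T,W\},
$$

with a fifth-order remainder in the equations for $Z_j$. Here $I_j$ is the squared amplitude to leading order. The coefficients $g_j=3\alpha\,\mathrm{Re}(1/\partial_\lambda P)$ equal $6\alpha$ and $3\alpha/2$ at the TWB.

Both factors $c_j-V$ are negative. Modulo phase, both patterns are therefore hyperbolic repellers, and the remainder does not change this. No other orbit approaches either of them as $\xi\to+\infty$. ∎

## – Conclusion –

The nonlocal FitzHugh–Nagumo model has defect-free DPDs of arbitrarily large width on an open set of parameters, and they are asymptotically stable on long rings. They drift at approximately $\sqrt{dD_*}$, the geometric mean of the inhibitor decay rate and the stiffness $D_*$ of the Turing pattern against phase modulations. On a ring, their width is set by the number of maxima through Eq. (6). The distance from onset found in Ref. [1] has no positive lower bound along the TWB curve.

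The Theorem requires small inhibitor diffusion, and $\delta_0$ is not explicit. It does not cover the values $\delta\approx0.8$–$0.9$ simulated in Ref. [1], single-cell domains, or the stability of an isolated patch on the infinite line.
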